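\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bf}{{\boldsymbol{f}}}
\newcommand{\Bo}{{\boldsymbol{\omega}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

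\begin{document}

\title[A Liouville-type theorem for flows with a mean drift]
{A Liouville-type theorem for steady Navier-Stokes flows with a mean drift in a periodic slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded solutions of the steady Navier-Stokes system in the periodic slab $\R^2\times\T$ are studied without symmetry, decay, or smallness assumptions. We prove that such a solution is a constant vector if one horizontal velocity component, averaged over cylinders of some fixed radius, has a positive lower bound. Pointwise backflow and stagnation points are allowed. If a compactly supported force is present, the same condition implies that the Dirichlet integral is finite. The main tool is an identity for increments of the velocity along the streamlines of the averaged flow. It shows that the regions of strong vorticity carry a negligible part of the dissipation, so that parabolic De Giorgi theory applies at large scales.
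\end{abstract}

\keywords{Liouville-type theorem, steady Navier-Stokes system, periodic slab, von Mises variables, De Giorgi classes}
\subjclass[2020]{35B53, 35Q30, 35B10, 76D05}

\maketitle

\section{Introduction and Main Results}

A bounded solution of the steady Stokes system in the whole space is constant. Seregin and \v{S}ver\'ak conjectured (see \cite{Tsai}) that the same is true in $\R^3$ for the steady Navier-Stokes system
\begin{equation}\label{SNS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=\Bf,\qquad \nabla\cdot\Bu=0,
\end{equation}
with $\Bf=0$. This is known for two-dimensional flows and for axisymmetric flows without swirl \cite{KNSS}, where a multiple of the vorticity obeys a maximum principle. We consider flows which are periodic in one direction, that is, solutions in
\[
\Omega=\R^2\times\T,\qquad \T=\R/\mathbb{Z}.
\]
Points of $\Omega$ are written as $(x,z)$ with $x=(x_1,x_2)$, and $\Bu=(u^1,u^2,u^3)$. When $\|\Bu\|_{L^\infty}$ is large, viscosity does not dominate vortex stretching on the scale of the period, and the problem is fully three-dimensional.

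Axisymmetric solutions in $\Omega$ were treated in \cite{CPZZ} under the condition
\begin{equation}\label{Dirichlet}
\int_\Omega|\nabla\Bu|^2\,dx\,dz<\infty,
\end{equation}
and in \cite{LRZ} under a bound for $ru^\theta$, where $(r,\theta,z)$ are cylindrical coordinates. Criteria in terms of integral decay were given in \cite{Tsai}. The work closest to ours is that of Bang, Gui, Wang and Xie \cite[Theorem 1.4]{BGWX}. They proved that a bounded solution in $\Omega$ is constant if $u^\theta$ or $u^r$ is independent of $\theta$, if $ru^r\to0$, or if $\|\Bu\|_{L^\infty}<2\pi$. Helical flows and Navier boundary conditions were then studied in \cite{HWX}. Each of these results needs symmetry, decay, or smallness. For example, none of them applies to a general flow which tends to $(U,0,0)$ at infinity with $U\ge2\pi$.

Our first result replaces these assumptions by a one-sided condition on large-scale averages. Let $\cB_L(x)\subset\R^2$ be the disc with center $x$ and radius $L$. We say that $\Bu$ has a \emph{mean drift} if there are a horizontal unit vector $\Be$ and numbers $L,c_0>0$ such that
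\begin{equation}\label{drift}
\frac1{\pi L^2}\int_{\cB_L(x)\times\T}\Bu\cdot\Be\ \ge\ c_0\qquad\text{for all }x\in\R^2.
\end{equation}

\begin{theorem}\label{main1}
Let $\Bu$ be a bounded smooth solution of \eqref{SNS} in $\R^2\times\T$ with $\Bf=0$. If $\Bu$ has a mean drift, then $\Bu$ is a constant vector.
\end{theorem}

There is no relation between $c_0$, $L$, and $\|\Bu\|_{L^\infty}$. In particular, \eqref{drift} does not exclude eddies, stagnation points, or backflow in any part of $\Omega$. Taking $L$ large gives the following consequence.

\begin{corollary}\label{cor}
A bounded smooth solution of \eqref{SNS} in $\R^2\times\T$ with $\Bf=0$ is constant if, for some horizontal unit vector $\Be$,
\begin{equation}\label{driftinf}
\liminf_{|x|\to\infty}\int_0^1\Bu(x,z)\cdot\Be\,dz>0.
\end{equation}
This holds, in particular, if $(u^1,u^2)$ tends to a nonzero vector at infinity.
\end{corollary}

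\begin{remark}
Boundedness cannot be dropped, as $\Bu=(1,0,x_2)$ shows. By reflection and scaling, Theorem \ref{main1} also holds in $\R^2\times(0,1)$ with the full slip conditions $u^3=\partial_zu^1=\partial_zu^2=0$.
\end{remark}

\begin{remark}
Conditions of a similar nature have led to rigidity in problems with two independent variables. Hamel and Nadirashvili \cite{HN} proved that planar Euler flows whose speed lies between two positive constants are shear flows. Sha, Wang and Xie \cite{SWX} proved that bounded axisymmetric viscous flows without backflow in a pipe are Hagen-Poiseuille flows. Both proofs use a scalar transport equation for the vorticity, which is not available here.
\end{remark}

\begin{remark}
We do not settle the conjecture in $\R^2\times\T$ for all bounded solutions. Theorem \ref{main1} says that for any counterexample and every $L$, the origin belongs to the closed convex hull of the averages of $(u^1,u^2)$ over cylinders of radius $L$. Flows whose horizontal velocity tends to zero are not covered.
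\end{remark}

Our second result concerns forced flows.

\begin{theorem}\label{main2}
Let $\Bu$ be a bounded smooth solution of \eqref{SNS} in $\R^2\times\T$ with $\Bf\in C_c^\infty(\Omega)$. If $\Bu$ has a mean drift, then \eqref{Dirichlet} holds.
\end{theorem}

\begin{remark}
By a cut-off and the Bogovskii map \cite[Section III.3]{Galdi}, Theorem \ref{main2} applies to flows outside a compact obstacle in $\Omega$ with no-slip boundary conditions. Hence every bounded periodic flow past a periodic row of bodies which satisfies \eqref{driftinf} has a finite Dirichlet integral per period, at any Reynolds number.
\end{remark}

Let us describe the proof. After averaging, \eqref{drift} allows us to use $x_1$ as a time variable and the stream function as a space variable. At large scales the averaged head pressure and the averaged vertical velocity formally solve parabolic equations. The errors in these equations come from the regions of strong vorticity. A priori they are as large as the dissipation itself, and the main task is to show that they are not. We do so by comparing the flow with its own average along streamlines. In von Mises variables, the momentum equations reduce the pressure terms of this comparison to a divergence, and the quadratic term in the increments has the same sign as the dissipation; see \eqref{identity}. The use of mollification and increments is inspired by the work on Onsager's conjecture \cite{CET,DR}, and the use of the head pressure goes back to \cite{GW}.

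A second difficulty is that the pressure is not known to be bounded. We show that its oscillation grows at most like $\log\log$ of the distance. The resulting loss is smaller than the gain which we obtain from \eqref{identity} by a hole-filling iteration in the manner of \cite{Widman}.

Section \ref{Sec2} contains the averaged equations and other preliminaries. The oscillation of the head pressure is estimated in Section \ref{Sec3}, and the main estimate is proved in Section \ref{Sec4}. In Section \ref{Sec5} it is used to control the error terms. Both theorems are proved in Section \ref{Sec6}.

\section{Preliminaries}\label{Sec2}

From now on $\Bu$ and $\Bf$ are as in Theorem \ref{main2}, and $\Be=(1,0,0)$. Put
\[
\Bo=\curl\Bu,\qquad \Phi=P+\tfrac12|\Bu|^2 .
\]
If $\Bo\equiv0$, then $\Bu$ is harmonic and hence constant, so we assume $\Bo\not\equiv0$. The constants $c$, $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\Bu$, $\Bf$, $L$, and $c_0$.

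All derivatives of $\Bu$, and $\nabla P$, are bounded by interior regularity; see \cite[Lemma 2.3]{BGWX}. The pressure is periodic. Indeed, $P(x,z+1)-P(x,z)$ is constant, and averaging the third momentum equation over $\cB_R(0)\times(0,1)$ with $R\to\infty$ shows that the constant is zero.

\subsection{Averages}
Let $\chi$ be the convolution of $(\pi L^2)^{-1}1_{\cB_L(0)}$ with a nonnegative mollifier of compact support. For a function $U$ on $\Omega$, set
\[
\av{U}(x)=\int_\Omega\chi(x-x')U(x',z)\,dx'dz .
\]
We define the following functions on $\R^2$:
\[
v=(\av{u^1},\av{u^2}),\quad w=\av{u^3},\quad V=(v,w),\quad p=\av{P},\quad H=\av{\Phi},\quad B=H-\tfrac12w^2,
\]
\[
\mu=\av{|\Bo|^2},\qquad f_0=\av{|\Bf|},\qquad \zeta=\partial_2v^1-\partial_1v^2 .
\]
Then $v^1\ge c_0$ and $\av{\Bo}=(\partial_2w,-\partial_1w,-\zeta)$. Since $\dv v=0$, one can write $v=(\partial_2\psi,-\partial_1\psi)$. With $\cK(x)=e^{-|x|}$, we also put
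\[
(m,n,n_1)(x)=\int_\Omega\cK(x-x')\big(|\nabla\Bu|^2,|\Bo|^2,|\nabla\Bo|^2\big)(x',z)\,dx'dz,\qquad g=\sqrt m\,n+n_1 .
\]
These functions are bounded, $|\nabla n|\le n$, and
\begin{equation}\label{basic}
\cK\lesssim n\lesssim m,\qquad \mu\lesssim n\lesssim\cK*\mu,\qquad f_0\lesssim n^2 .
\end{equation}
The function $n$ measures the dissipation, and $g$ measures the errors.

\begin{lemma}\label{pointwise}
\begin{enumerate}
\item[(a)] At each point $(x,z)$ one has
\[
|\nabla\Bu|+|\nabla P|\lesssim\sqrt{m(x)},\qquad |\Bo|+|\nabla\Bo|+|\nabla\Phi|\lesssim\sqrt{n(x)} .
\]
Moreover, $g\lesssim n$.
\item[(b)] $\int_\Omega\cK(x-x')|\nabla u^3|^2\,dx'dz\lesssim n(x)$.
\item[(c)] $0\le\mu-|\av\Bo|^2\lesssim n_1$ and $n\lesssim|\av\Bo|^2+n_1$.
\item[(d)] For every $\delta>0$ there is $\varepsilon>0$ such that $n(x)<\varepsilon$ implies $m(x)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vorticity solves
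\begin{equation}\label{vort}
\Delta\Bo=\Bu\cdot\nabla\Bo-\Bo\cdot\nabla\Bu-\curl\Bf,
\end{equation}
which is a linear system with bounded smooth coefficients. Interior estimates bound $\Bo$ and its derivatives by the $L^2$ norm of $\Bo$ on a unit ball, plus a compactly supported term. Together with \eqref{basic}, the identity $\Delta\Bu=-\curl\Bo$, and
\begin{equation}\label{Lamb}
\nabla\Phi=\Bu\times\Bo-\curl\Bo+\Bf,
\end{equation}
this gives (a).

The gradient of $\int_0^1u^3dz$ is $\int_0^1(-\omega^2,\omega^1)dz$. Let $\tilde u$ be the part of $u^3$ with zero mean in $z$. Test $-\Delta u^3=\partial_1\omega^2-\partial_2\omega^1$ with $\cK(x-\cdot)\tilde u$. The term containing $\nabla\cK\cdot\nabla\tilde u$ is absorbed, because $|\nabla\cK|\le\cK$ and $\|\tilde u\|_{L^2(\T)}\le(2\pi)^{-1}\|\partial_z\tilde u\|_{L^2(\T)}$. This proves (b).

Part (c) follows from $\chi\lesssim\cK$ and the Poincar\'e inequality for the measure $\cK\,dx\,dz$. Finally, suppose that $n(x_k)\to0$. Every limit of the translates $\Bu(\cdot+x_k,\cdot)$ is bounded, curl free, and divergence free, hence constant. By dominated convergence $m(x_k)\to0$, which proves (d).
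\end{proof}

\subsection{The averaged equations}
By the Poincar\'e inequality, $|\av{U_1U_2}-\av{U_1}\av{U_2}|$ is bounded by a constant times the product of local $L^2$ norms of $\nabla U_1$ and $\nabla U_2$. We average \eqref{SNS}, \eqref{Lamb}, and the energy equation $\nabla\cdot(\Phi\Bu-\Bu\times\Bo)=-|\Bo|^2+\Bf\cdot\Bu$. Lemma \ref{pointwise} gives
\begin{align}
\dv(v^iv)+\partial_ip&=\dv O(\sqrt m)+O(f_0),\qquad i=1,2,\label{av1}\\
v\cdot\nabla w&=\dv\big(\nabla w+O(\sqrt{mn})\big)+O(f_0),\label{av2}\\
v\cdot\nabla H&=\dv\big(\zeta\nabla\psi+w\nabla w+O(\sqrt{mn})\big)-\mu+O(f_0),\label{av3}\\
\nabla H&=\zeta\nabla\psi+w\nabla w+O(\sqrt g),\label{av4}\\
H&=p+\tfrac12|V|^2+O(m).\label{av5}
\end{align}
Since $|\nabla\psi|\ge c_0$, \eqref{av4} implies $\zeta^2\lesssim|\nabla B|^2+g$. Hence
\begin{equation}\label{ncomp}
|\nabla B|^2+|\nabla w|^2\lesssim n\lesssim|\nabla B|^2+|\nabla w|^2+g .
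\end{equation}
Subtract $w$ times \eqref{av2} from \eqref{av3}, and use $\mu-|\nabla w|^2=\zeta^2+O(n_1)$. One obtains, with a constant $C_0>0$,
\begin{equation}\label{system}
\begin{aligned}
v\cdot\nabla w&=\Delta w+\dv O(\sqrt g)+O(g),\\
v\cdot\nabla B&=\Delta B+\dv O(\sqrt g)+\mathcal R,\qquad|\mathcal R|\le C_0|\nabla B|^2+Cg .
\end{aligned}
\end{equation}

\subsection{Von Mises variables}
The map $x\mapsto X=(t,s)=(x_1,\psi(x))$ is a bi-Lipschitz diffeomorphism of $\R^2$. We regard the averaged quantities as functions of $X$, and write $\tn=(\partial_t,\partial_s)$ and $\Dv=\tn\cdot$. Integrals with no indicated measure are taken with respect to $dt\,ds$. Put
\[
a=v^2/v^1,\qquad b=1/v^1 .
\]
Then $dx=b\,dt\,ds$, $\partial_1=\partial_t-v^2\partial_s$, $\partial_2=v^1\partial_s$, and
\begin{equation}\label{compat}
b_t=a_s,\qquad b\dv Y=\partial_t(bY^1)+\partial_s(Y^2-aY^1)
\end{equation}
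for any vector field $Y$. Thus \eqref{av1}--\eqref{av3} become
\begin{align}
(v^1+pb)_t-(pa)_s&=\Dv S_1+O(f_0),& v^2_t+p_s&=\Dv S_2+O(f_0),\label{mom}\\
H_t&=\Dv G-b\mu+O(f_0),& w_t&=\Dv F+O(f_0).\label{scal}
\end{align}
Here $|S_i|\lesssim\sqrt m$, and $G=(G^t,G^s)$, $F=(F^t,F^s)$ are $O(\sqrt n)$. Moreover,
\begin{equation}\label{defq}
(G^s,F^s)=q+O(\sqrt{mn}),\qquad q_2=\partial_2w-a\partial_1w,\quad q_1=b|v|^2\zeta+wq_2 .
\end{equation}

We write $Q_r(X)=X+(-r^2,r^2)\times(-r,r)$ and $Q_r=Q_r(0)$. A \emph{weight} is a positive Lipschitz function $\varphi(X)$ which decays exponentially. For a weight we set
\[
\cE(\varphi)=\int\Big(\frac{|\tn\varphi|^2}{\varphi}+\varphi f_0\Big).
\]
Suppose that $|\tn\varphi|\le\varphi/N_0$ with $N_0$ large. Then convolution with $\cK$ changes $\varphi$ only by bounded factors. Integrating $|\nabla\Bu|^2=|\Bo|^2+\nabla\cdot(\Bu\cdot\nabla\Bu)$ against $\varphi$ and using Young's inequality, we get
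\begin{equation}\label{divcurl}
\int\varphi m\lesssim\int\varphi n+\cE(\varphi).
\end{equation}
Since $\cE(e^{-|X|/R})\le C$ for all $R$, condition \eqref{Dirichlet} is equivalent to $\int n<\infty$.

We shall use the classical local boundedness and H\"older estimates for parabolic De Giorgi classes; see \cite[Chapter II, \S\S6--7]{LSU} and also \cite{Liao}.

\begin{lemma}\label{DG}
Let $U,U_s\in L^2_{loc}(\R^2)$ and $\gamma\ge1$. For $l\in\R$ and $\eta\in C_c^\infty(\R^2)$, consider the two inequalities
\begin{equation}\label{DGineq}
\frac1\gamma\int|\partial_s(U-l)_\pm|^2\eta^2\le\int(U-l)_\pm^2\big(\partial_t(\eta^2)+\gamma\eta_s^2\big).
\end{equation}
\begin{enumerate}
\item[(a)] If they hold for all $l$ and $\eta$, then for $r\le R/2$,
\[
\osc_{Q_r}U\le C\Big(\frac rR\Big)^{\alpha}\Big(R^{-3}\int_{Q_R}U^2\Big)^{1/2},
\]
where $C$ and $\alpha\in(0,1)$ depend only on $\gamma$.
\item[(b)] Let $U$ be bounded and $\delta>0$. If each inequality holds whenever $(U-l)_\pm\le\delta$ on the support of $\eta$, then $\osc_{Q_r}U\le C(r/R)^{\alpha'}$ for $r\le R$, with $C$ and $\alpha'>0$ independent of $r$ and $R$. In particular, $U$ is constant.
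\end{enumerate}
\end{lemma}

\section{Oscillation of the head pressure}\label{Sec3}

Let $U_r(X)$ denote the mean of $U$ over the square $X+(-r,r)^2$, and $\hat U_r(X)$ its mean over $Q_r(X)$. Set
\[
\ell(r)=\log\log(r+e^e),\qquad\lambda(r,X)=\frac1r\int_{Q_r(X)}n,\qquad M_R(X)=\int e^{-|X'-X|/R}n(X')\,dX' .
\]

First note that
\begin{equation}\label{BMO}
p,\ H\in BMO(\R^2).
\end{equation}
Indeed, $-\Delta p=\sum_{i,j\le2}\partial_i\partial_j\av{u^iu^j}-\sum_{i\le 2}\partial_i\av{f^i}$, and $p$ is Lipschitz. So $p$ is the sum of a $BMO$ function and a linear function. By \eqref{av1}, smooth averages of $\nabla p$ over large discs tend to zero, so the linear part vanishes. The function $H-p$ is bounded. As $BMO$ is invariant under bi-Lipschitz maps, \eqref{BMO} holds in either set of variables.

\begin{lemma}\label{osc}
Let $r,R\ge1$ and $X,X'\in\R^2$.
\begin{enumerate}
\item[(a)] $\lambda(r,X)\le C$.
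\item[(b)] If $r\le T\le r^2$ and $|X-X'|\le2T$, then $|H_r(X)-H_T(X')|\le C$. For arbitrary $X,X'$, one has $|H(X)-H(X')|\lesssim\ell(|X-X'|)$.
\item[(c)] For $U\in\{H,B,w\}$, one has $r^{-3}\int_{Q_r(X)}|U-\hat U_r(X)|^2\lesssim\lambda(r,X)$.
\item[(d)] $|H(X)-H_R(X)|\lesssim\ell(M_R(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The estimates below are uniform under translations, so we take $X=0$.

{\it Step 1. Proof of (a) and (b).} We may assume that $r$ is large. Integrate the second equation in \eqref{mom} over a rectangle. For an interval $I$ with $|I|\ge1$, this gives
\[
\frac1{|I|}\Big|\int_I\big(p(t,s)-p(t,s')\big)\,dt\Big|\lesssim1+\frac{|s-s'|}{|I|}.
\]
By \eqref{BMO}, if $T\ge2$, $I\subset(-T,T)$, and $|I|\ge T/2$, then
\begin{equation}\label{lateral}
\Big|\frac1{|I|}\int_IH(t,s)\,dt-H_T(0)\Big|\lesssim1+\frac{|s|}T .
\end{equation}

Let $\eta(s)=e^{-|s|/r}/(2r)$ and $\mathcal H(t)=\int H\eta\,ds$. We test the first equation in \eqref{scal} with $\eta$. For any $\delta>0$,
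\[
\Big|\int G^s\eta'\,ds\Big|\le\delta\int n\eta\,ds+C_\delta r^{-2}.
\]
Since $n\lesssim\cK*\mu$ and $\mu$ is bounded, we also have $\int_{t_1}^{t_2}\!\int n\eta\lesssim\int_{t_1}^{t_2}\!\int\mu\eta+1$. Therefore
\begin{equation}\label{monot}
\mathcal H(t_2)+c\int_{t_1}^{t_2}\!\!\int n\eta\,ds\,dt\le\mathcal H(t_1)+C\qquad\text{if }0\le t_2-t_1\le4r^2 .
\end{equation}

Let $2r\le T\le2r^2$. By \eqref{lateral}, the means of $\mathcal H$ over the consecutive intervals $(-T,-T/2)$, $(-r,r)$, $(T/2,T)$ are $H_T(0)$, $H_r(0)$, $H_T(0)$, up to bounded errors. Hence \eqref{monot} gives $|H_T(0)-H_r(0)|\le C$. With $T=2r^2$ it also gives (a). The first assertion of (b) now follows from \eqref{BMO}. The second follows by applying the first along the radii $2^{2^j}$, since $H$ is Lipschitz.

{\it Step 2. Proof of (c).} Each of the three functions satisfies $|U_s|\lesssim\sqrt n$ and $U_t=\Dv Y+O(n)$ with $|Y|\lesssim\sqrt n$. Let $\eta(s)$ now be a bump function of unit mass adapted to $(-r,r)$, and write $\lambda=\lambda(r,0)$. The mean squares over $Q_r$ of $U-\int U\eta\,ds$ and of $\int Y^t\eta\,ds$ are $O(\lambda)$. The variation of $\int(U-Y^t)\eta\,ds$ over $(-r^2,r^2)$ is at most
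\[
Cr^{-2}\int_{Q_r}\sqrt n+Cr^{-1}\int_{Q_r}n\lesssim\sqrt\lambda+\lambda\lesssim\sqrt\lambda .
\]
This proves (c).

{\it Step 3. Proof of (d).} Let $r_0=2+M_R(0)$. If $r_0\ge\sqrt R$, use (b). Otherwise $\lambda(r,0)\lesssim r_0/r$ for $r_0\le r\le\sqrt R$. Summing (c) over dyadic radii gives $|\hat H_{r_0}(0)-\hat H_{\sqrt R}(0)|\le C$. Finally, $|H(0)-\hat H_{r_0}(0)|\lesssim\ell(r_0)$ by (b), and $|\hat H_{\sqrt R}(0)-H_R(0)|\le C$ by \eqref{lateral}.
\end{proof}

\section{An energy estimate along mean streamlines}\label{Sec4}

The following proposition is the main step. It says that when the dissipation seen by a weight is large compared with the cost of the weight, almost all of it takes place where the vorticity is small.

\begin{proposition}\label{key}
There is $N_0$ with the following property. Let $N\ge N_0$, let $\varphi$ be a weight, and let $M=\int\varphi m$. If
\begin{equation}\label{weight}
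|\tn\varphi|\le\frac\varphi N\qquad\text{and}\qquad\cE(\varphi)\le\frac M{N^2},
\end{equation}
then
\[
\int\varphi n^2\lesssim\exp\big(-(\log N)^{1/3}\big)M .
\]
\end{proposition}

\begin{proof}
The proof has five steps. We write $\|U\|^2=\int\varphi|U|^2$.

{\it Step 1. Averages along streamlines.} Let $1\le h\le\sqrt N$. Let $\E$ denote integration in $\tau$ against the probability measure $h^{-1}e^{-\tau/h}d\tau$ on $(0,\infty)$. Put
\[
AU=A_hU=\E\,U(t+\tau,s),\qquad A^*U=\E\,U(t-\tau,s),\qquad\delta U=U(t+\tau,s)-U(t,s).
\]
The operators $A$ and $A^*$ commute with derivatives, and
\begin{equation}\label{resolvent}
h\,\partial_tAU=AU-U,\qquad h\,\partial_tA^*U=U-A^*U .
\end{equation}
Since $\varphi(t\pm\tau,s)\le e^{\tau/N}\varphi(t,s)$, they are uniformly bounded on $L^1(\varphi)$ and $L^2(\varphi)$, and
\begin{equation}\label{adjoint}
\Big|\int\varphi\,(U_1AU_2-U_2A^*U_1)\Big|\lesssim\frac hN\|U_1\|\,\|U_2\| .
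\end{equation}
Define
\[
\cD=\cD(h)=\frac1{2h}\int\varphi\,b\,\E|\delta V|^2 .
\]
If $U$ is a smooth function of $V$, such as $a$, $b$, or $bw$, then
\begin{equation}\label{increments}
\|U-AU\|^2+\|U-A^*U\|^2\lesssim h\cD .
\end{equation}
For the second term one applies the Cauchy-Schwarz inequality with the factors $e^{\pm\tau/2N}$, and then translates by $\tau$.

Let $\xi=\xi_h=A(G^s,F^s)$. We claim that
\begin{equation}\label{supxi}
|\xi|\lesssim\ell(h)h^{-1/2},\qquad\|\xi-Aq\|^2\lesssim h^{-1/2}M .
\end{equation}
Fix $t$ and an $s$-interval $I$ of length $2\sqrt h$. Lemma \ref{osc}(a) gives $\int_IAn\,ds\lesssim h^{-1/2}$. Since $|\xi|^2\lesssim An$, there is a point of $I$ at which $|\xi|\lesssim h^{-1/2}$. By \eqref{scal}, \eqref{resolvent}, and Lemma \ref{osc}(b),
\[
|\xi_s|\lesssim\ell(h)/h+An .
\]
Integration over $I$ proves the first bound in \eqref{supxi}. As $|\partial_sAn|\lesssim An$, we also have $An\lesssim h^{-1/2}$ pointwise. The second bound follows because $|\xi-Aq|^2\lesssim(Am)(An)$ by \eqref{defq}.

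{\it Step 2. The increment identity.} Since $bv=(1,a)$, formulas \eqref{av5} and \eqref{resolvent} give
\begin{equation}\label{expand}
b\,\partial_tAH=\mathcal I+bw\,\partial_tAw+\frac b{2h}\E|\delta V|^2+O\Big(\frac{m+Am}h\Big),
\end{equation}
where
\[
\mathcal I=b\,\partial_tAp+\partial_tAv^1+a\,\partial_tAv^2 .
\]
Apply $A$ to both equations in \eqref{mom}, and use $b_t=a_s$. This yields
\[
\mathcal I=\partial_t\big(bAp-A(pb)\big)+\partial_s\big(A(pa)-aAp\big)+\Dv AS_1+a\Dv AS_2+O(Af_0).
\]
The function $Z=hAa$ satisfies $Z_t=Aa-a$ and $Z_s=Ab-b$. Hence
\[
bAp-A(pb)=-\E(\delta p\,\delta b)-pZ_s,\qquad A(pa)-aAp=\E(\delta p\,\delta a)+pZ_t .
\]
Moreover, $-(pZ_s)_t+(pZ_t)_s=(Zp_s)_t-(Zp_t)_s$. Therefore $\mathcal I=\Dv J-\tn a\cdot AS_2+O(Af_0)$, with
\[
J=\big(Zp_s-\E(\delta p\,\delta b),\ \E(\delta p\,\delta a)-Zp_t\big)+AS_1+aAS_2 .
\]
As $|\tn p|\lesssim\sqrt m$ and $\E|\delta p|\le hA|p_t|$, we have $\|J\|\lesssim h\sqrt M$. Inserting \eqref{scal} into \eqref{expand}, we obtain
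\begin{equation}\label{identity}
\begin{aligned}
bA(b\mu)+\frac b{2h}\E|\delta V|^2={}&b\Dv AG-bw\Dv AF+\tn a\cdot AS_2-\Dv J\\
&+O\Big(\frac{m+Am}h+Af_0\Big).
\end{aligned}
\end{equation}

Multiply \eqref{identity} by $\varphi$ and integrate by parts. By \eqref{weight}, the terms with $\tn\varphi$ or $f_0$ are $O(hM/N)$, and $h/N\le1/h$. Thus
\begin{equation}\label{integrated}
\int\varphi\big[bA(b\mu)+\tn b\cdot AG-\tn(bw)\cdot AF-\tn a\cdot AS_2\big]+\cD=O(M/h).
\end{equation}
Each term in the integral is $O(M)$, so
\begin{equation}\label{Dbound}
\cD(h)\lesssim M\qquad\text{for all }1\le h\le\sqrt N .
\end{equation}
Note that $\partial_sA^*a=\partial_tA^*b$. By \eqref{resolvent}, \eqref{increments}, and \eqref{Dbound},
\[
\|\tn A^*a\|+\|\partial_tA^*b\|+\|\partial_tA^*(bw)\|\lesssim\sqrt{M/h}.
\]
So by \eqref{adjoint} the terms of \eqref{integrated} which contain $S_2$, $G^t$, or $F^t$ are $O(h^{-1/2}M)$. We arrive at
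\begin{equation}\label{reduced}
\int\varphi\big[(A^*b)\,b\mu+b_s\xi_1-(bw)_s\xi_2\big]+\cD\lesssim h^{-1/2}M .
\end{equation}

{\it Step 3. The dissipation as a quadratic form in the fluxes.} For $y,y'\in\R^2$ let
\[
\cQ(y,y')=\frac{(y_1-wy_2)(y_1'-wy_2')}{|v|^4}+\frac{y_2y_2'}{|v|^2},\qquad\cQ(y)=\cQ(y,y).
\]
The matrix of $\cQ$ is a smooth function of $V$ and is uniformly positive definite. Since $q_2^2\le(1+a^2)|\nabla w|^2=b^2|v|^2|\nabla w|^2$, we have
\begin{equation}\label{Qq}
\cQ(q)\le b^2(\zeta^2+|\nabla w|^2)\le b^2\mu .
\end{equation}
From $v=(1,a)/b$ and $a_s=b_t$ one computes
\[
\zeta=v\cdot v_s-v^2_t=-\frac{|v|^2}bb_s+\frac{v^2}bb_t-v^2_t,\qquad q_2=b|v|^2w_s-aw_t .
\]
It follows that
\[
b_s\xi_1-(bw)_s\xi_2=-\cQ(q,\xi)+\xi\cdot\mathsf C(V)V_t
\]
with a smooth matrix function $\mathsf C$.

The last term is negligible. Indeed, let $V_0=A_{\sqrt h}V$. By \eqref{resolvent}, \eqref{increments}, and \eqref{Dbound},
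\[
\|V-V_0\|\lesssim h^{1/4}\sqrt M,\qquad\|\partial_tV_0\|\lesssim h^{-1/4}\sqrt M .
\]
Write $V_t=\partial_tV_0+\partial_t(V-V_0)$ and integrate by parts in the second term. Using \eqref{supxi} and $\|\xi_t\|\lesssim\sqrt M/h$, we find
\[
\Big|\int\varphi\,\xi\cdot\mathsf C(V)V_t\Big|\lesssim\ell(h)h^{-1/4}M\lesssim h^{-1/5}M .
\]
Hence \eqref{reduced} becomes
\begin{equation}\label{reduced2}
\int\varphi\big[(1+\beta)b^2\mu-\cQ(q,\xi)\big]+\cD\lesssim h^{-1/5}M,\qquad1+\beta=\frac{A^*b}b\ge c .
\end{equation}

{\it Step 4. Coercivity.} Define
\[
\nu=\nu_h=b^2\mu-\cQ(q)+\cQ(q-\xi).
\]
By \eqref{Qq},
\begin{equation}\label{nu}
|q-\xi|^2\lesssim\nu,\qquad\mu\lesssim\nu+|\xi|^2 .
\end{equation}
Since $b^2\mu=\nu+2\cQ(q-\xi,\xi)+\cQ(\xi)$, the bracket in \eqref{reduced2} equals
\[
(1+\beta)\nu+\cQ(q-\xi,\xi)+\beta\big(2\cQ(q-\xi,\xi)+\cQ(\xi)\big).
\]
Let $\bar\cQ$ be the form whose matrix is obtained by applying $A$ to that of $\cQ$, and let $d=|\beta|+|\cQ-\bar\cQ|$. Then $d$ is bounded, and $\|d\|^2\lesssim h\cD$ by \eqref{increments}. By Young's inequality, the bracket is at least
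\[
c\nu+\bar\cQ(q-\xi,\xi)-Cd|\xi|^2 .
\]
According to \eqref{defq} and \eqref{resolvent}, $q-\xi=-h\xi_t+O(m)$ and $h\bar\cQ_t=\bar\cQ-\cQ$. An integration by parts in $t$ and \eqref{supxi} give
\[
\Big|\int\varphi\,\bar\cQ(q-\xi,\xi)\Big|\lesssim\int\varphi d|\xi|^2+\ell(h)h^{-1/2}M .
\]
Finally, $C\int\varphi d|\xi|^2\le\cD+C'h\int\varphi|\xi|^4$. The term $\cD$ is absorbed by \eqref{reduced2}, and we obtain
\begin{equation}\label{coercive}
\int\varphi\nu_h\lesssim h\int\varphi|\xi_h|^4+h^{-1/5}M,\qquad1\le h\le\sqrt N .
\end{equation}

{\it Step 5. Iteration.} Let $\kappa=\exp\sqrt{\log N}$ and $h_j=\kappa^j$ for $1\le j\le j_*=\lfloor\frac12\sqrt{\log N}\rfloor$. Put $\tilde q=\sqrt\varphi\,q$ and
\[
\Gamma_j=\int|\tilde q-A_{h_j}\tilde q|^2\lesssim M .
\]
The symbol of $A_h$ is $(1-ihk)^{-1}$, where $k$ is dual to $t$. For $h\le h'$,
\[
\Big|\frac1{1-ihk}-\frac1{1-ih'k}\Big|^2=\frac{(h'-h)^2k^2}{(1+h^2k^2)(1+h'^2k^2)}\le\frac{h'^2k^2}{1+h'^2k^2}-\frac{h^2k^2}{1+h^2k^2}.
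\]
By Plancherel's theorem, $\int|A_{h_j}\tilde q-A_{h_{j+1}}\tilde q|^2\le\Gamma_{j+1}-\Gamma_j$. In addition, \eqref{weight} and \eqref{supxi} give
\[
\int|\sqrt\varphi\,\xi_{h_j}-A_{h_j}\tilde q|^2\lesssim\kappa^{-1/2}M
\]
and
\[
h_j|\xi_{h_j}|^4\lesssim\ell(N)^2\big(|\xi_{h_j}-\xi_{h_{j+1}}|^2+\kappa^{-1}|\xi_{h_{j+1}}|^2\big).
\]
We combine these estimates with \eqref{nu} and \eqref{coercive}. With $\Lambda=C\ell(N)^2$, one has
\begin{equation}\label{holefill}
\Gamma_j+\int\varphi\nu_{h_j}\le\Lambda\big(\Gamma_{j+1}-\Gamma_j+\kappa^{-1/5}M\big),\qquad1\le j<j_* .
\end{equation}
Thus $\Gamma_j\le\frac\Lambda{1+\Lambda}(\Gamma_{j+1}+\kappa^{-1/5}M)$, and
\[
\Gamma_2\lesssim\Big[\exp\Big(-\frac{j_*-2}{1+\Lambda}\Big)+\Lambda\kappa^{-1/5}\Big]M .
\]
Now \eqref{holefill} with $j=1$ shows that $\int\varphi\nu_{h_1}\lesssim\exp(-(\log N)^{1/3})M$. By \eqref{nu} and \eqref{supxi},
\[
\mu^2\lesssim\nu_{h_1}+\Lambda\kappa^{-1}m .
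\]
Since $n\lesssim\cK*\mu$ implies $\int\varphi n^2\lesssim\int\varphi\mu^2$, the proposition follows.
\end{proof}

\section{Smallness of the error terms}\label{Sec5}

We first treat solutions with a finite Dirichlet integral.

\begin{lemma}\label{finite}
A bounded smooth solution with $\Bf=0$, a mean drift, and $\Bo\in L^2(\Omega)$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\Bo\not\equiv0$. By \eqref{divcurl}, $\int m<\infty$. For $0<\sigma<1\le R\le R'$, let
\[
\varphi=\min\{1,(R/|X|)^\sigma\}\,e^{-|X|/R'} .
\]
Then $c\le\int\varphi m\le C$, $|\tn\varphi|\le2\varphi/R$, and $\cE(\varphi)\lesssim\sigma+(R/R')^\sigma$. Given $N$, condition \eqref{weight} holds if $R=2N$, $\sigma$ is small, and $R'$ is large. Letting $N\to\infty$ in Proposition \ref{key}, we get $n=0$ on the unit disc. This contradicts \eqref{basic}.
\end{proof}

In the opposite case, $g$ is negligible compared with $n$. This remains true with exponential weights in $B$, which are needed to handle the quadratic term in \eqref{system}.

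\begin{proposition}\label{small}
Assume that $\int n=\infty$. For every $K\in\R$ and $\delta>0$ there is $R_0$ such that
\[
\int\varphi e^{KB}g\le\delta\int\varphi e^{KB}n
\]
for all weights $\varphi$ with $|\tn\varphi|\le\varphi/R_0$.
\end{proposition}

\begin{proof}
Let $W=\varphi e^{KB}$. In this proof the constants may depend on $K$.

{\it Step 1. Reduction to the set where $n$ is not small.} We have $|\nabla W|\lesssim(\sqrt m+R_0^{-1})W$. By Lemma \ref{osc}(b), $\cK*W\lesssim W$ if $R_0$ is large. Testing \eqref{vort} with $W\Bo$ and using Lemma \ref{pointwise}(a), we obtain
\[
\int Wn_1\lesssim\int_\Omega W|\nabla\Bo|^2\,dx\,dz\lesssim\int W(\sqrt m+R_0^{-1})\,n .
\]
In view of Lemma \ref{pointwise}(d), it suffices to show that for any $\varepsilon,\delta'>0$ and large $R_0$,
\begin{equation}\label{active}
\int_{\{n\ge\varepsilon\}}Wn\le\delta'\int Wn .
\end{equation}

{\it Step 2. The dissipation around this set is large.} We claim that
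\begin{equation}\label{diverge}
\inf\{M_R(X):\ n(X)\ge\varepsilon\}\to\infty\qquad\text{as }R\to\infty .
\end{equation}
Otherwise there are $X_k$ and $R_k\to\infty$ with $n(X_k)\ge\varepsilon$ and $M_{R_k}(X_k)\le C$. Since $\int n=\infty$, we have $|X_k|\to\infty$. Translate $\Bu$ by the corresponding points $x_k$. A subsequence converges locally smoothly to a bounded solution of \eqref{SNS} with zero force, which satisfies \eqref{drift}. Its vorticity is in $L^2(\Omega)$ by Fatou's lemma, and is nonzero by dominated convergence. This contradicts Lemma \ref{finite}.

{\it Step 3. Covering.} Let $R$ be large and $R_0\ge4R$. Fix $X$ with $n(X)\ge\varepsilon$, and write $\varphi_X(X')=e^{-|X'-X|/R}$ and $M_X=M_R(X)$. Then $\cE(\varphi_X)\le C$ and $M_X\lesssim R^2$. By \eqref{divcurl} and \eqref{diverge}, $\int\varphi_Xm$ is comparable to $M_X$. So Proposition \ref{key} applies with $N=c\sqrt{M_X}$, and gives
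\begin{equation}\label{localgain}
\int\varphi_Xn^2\lesssim\exp\big(-c(\log M_X)^{1/3}\big)\int\varphi_Xn .
\end{equation}
Since $M_R(X')\le e^{|X-X'|/R}M_X$, Lemma \ref{osc}(d) and \eqref{BMO} imply
\[
|B(X')-B(X)|\lesssim\ell(M_X)+\log(2+|X-X'|/R).
\]
Hence both $W(X')/W(X)$ and its inverse are at most $C(\log M_X)^C\varphi_X(X')^{-1/2}$. Together with \eqref{localgain}, this yields
\[
\int_{\{|X'-X|\le R\}}Wn^2\lesssim(\log M_X)^{2C}\exp\big(-c(\log M_X)^{1/3}\big)\int\varphi_X^{1/2}Wn .
\]
By \eqref{diverge}, the factor on the right tends to zero as $R\to\infty$, uniformly in $X$. Sum over a maximal $R$-separated subset of $\{n\ge\varepsilon\}$. The discs cover this set, and $\sum_X\varphi_X^{1/2}\le C$. This proves \eqref{active}.
\end{proof}

\section{Proof of the main theorems}\label{Sec6}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\int n=\infty$. We reach a contradiction in four steps.

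{\it Step 1. Choice of scales.} Let $\alpha$ be the exponent of Lemma \ref{DG}(a) for the constant $\gamma$ which appears in Step 4. That constant depends only on the bounds for $v$. The function $\lambda(\rho)=\lambda(\rho,0)$ is positive, continuous, and bounded. Let $\rho_k$ maximize $\rho^{-\alpha}\lambda(\rho)$ over $\rho\ge k$. Then
\begin{equation}\label{peak}
\lambda(R\rho_k)\le R^\alpha\lambda(\rho_k)\qquad\text{for all }R\ge1 .
\end{equation}
We write
\[
\rho=\rho_k,\qquad\varepsilon_k=\sqrt{\lambda(\rho)},\qquad I_k=\rho\varepsilon_k^2=\int_{Q_\rho}n\ge c,\qquad\varphi=e^{-|t|/\rho^2-|s|/\rho} .
\]
By \eqref{peak}, $\int\varphi n\lesssim I_k$. For each $k$, subtract from $B$ its mean over $Q_\rho$. This affects neither \eqref{system} nor Proposition \ref{small}.

{\it Step 2. Exponential bounds.} Let $\Sigma=(-\rho^4,\rho^4)^2$. By \eqref{ncomp},
\[
\int\varphi|B-B_{\sqrt\rho}|^2\lesssim\rho\int\varphi n\lesssim\rho I_k\lesssim\rho^2 .
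\]
Lemma \ref{osc}(b), applied with the radii $\sqrt\rho,\rho,\rho^2,\rho^4$, shows that the oscillation of $B_{\sqrt\rho}$ on $\Sigma$ is bounded. Since $B$ has zero mean on $Q_\rho$, there is $T$ independent of $k$ such that $|B_{\sqrt\rho}|\le T-1$ on $\Sigma$. Also, $|B(X)|\lesssim\ell(\rho+|X|)$. The complement of $\Sigma$ contributes only $O(e^{-\rho})$ to the next integral. So for every $K>0$,
\begin{equation}\label{exceptional}
\int_{\{|B|\ge T\}}\varphi e^{K|B|}\le C_K(\log\rho)^{CK}\rho I_k .
\end{equation}

We claim that for every $K>0$ and all large $k$,
\begin{equation}\label{expbound}
\int\varphi e^{K|B|}n\le C_KI_k .
\end{equation}
It suffices to consider large $K$. Let $\theta$ be smooth and nonnegative, with $\theta=0$ on $(-\infty,T]$ and $\theta=1$ on $[T+1,\infty)$. Put
\[
\Psi(B,w)=\theta(\pm B)\exp\big(\pm KB+\tfrac12w^2\big).
\]
Multiply the two equations in \eqref{system} by $\varphi\Psi_w$ and $\varphi\Psi_B$, add them, and integrate in $x$. The transport terms give $-\int\Psi\,v\cdot\nabla\varphi\,dx$, and
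\[
|v\cdot\nabla\varphi|+|\nabla\varphi|^2/\varphi\lesssim\rho^{-2}\varphi .
\]
Where $\pm B\ge T+1$, the diffusion terms produce $\varphi\Psi$ times
\[
|{\pm K}\nabla B+w\nabla w|^2+|\nabla w|^2\ge c\big(K^2|\nabla B|^2+|\nabla w|^2\big),
\]
with $c$ independent of $K$. For large $K$ this absorbs the term $C_0K|\nabla B|^2$ which comes from $\mathcal R$. Where $T\le\pm B\le T+1$, all terms are bounded by $C_K\varphi(n+\rho^{-2})$. Young's inequality and \eqref{ncomp} now give
\[
\int\varphi e^{\pm KB}n\le C_K\int\varphi e^{\pm KB}g+C_K\int\varphi n+C_K\rho^{-2}\int_{\{|B|\ge T\}}\varphi e^{K|B|} .
\]
For large $k$, the first term on the right is absorbed by Proposition \ref{small}. Thus \eqref{expbound} follows from \eqref{exceptional}.

{\it Step 3. Blow-down.} Define
\[
(B^k,w^k,n^k,g^k)(t,s)=\Big(\frac B{\varepsilon_k},\ \frac{w-\hat w_\rho(0)}{\varepsilon_k},\ \frac{\rho^2n}{\varepsilon_k^2},\ \frac{\rho^2g}{\varepsilon_k^2}\Big)(\rho^2t,\rho s).
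\]
Then
\begin{equation}\label{normal}
\int_{Q_1}n^k=1 .
\end{equation}
By \eqref{expbound}, $e^{K|\varepsilon_kB^k|}n^k$ is bounded in $L^1_{loc}$ for every $K$. By Proposition \ref{small},
\begin{equation}\label{gzero}
e^{K|\varepsilon_kB^k|}g^k\to0\qquad\text{in }L^1_{loc}.
\end{equation}

Let $U^k$ be $B^k$ or $w^k$. Lemma \ref{osc}(c) states that
\[
\int_{Q_r(X)}|U^k-\hat U^k_r(X)|^2\lesssim r^2\int_{Q_r(X)}n^k\qquad\text{for }r\ge1/\rho .
\]
Summing over large dyadic $r$ and using \eqref{peak}, we get
\begin{equation}\label{growth}
R^{-3}\int_{Q_R}|U^k|^2\lesssim R^\alpha,\qquad R\ge1 .
\end{equation}
For small $r$, the same inequality approximates $U^k$ in $L^2_{loc}$ by step functions, uniformly in large $k$. So along a subsequence $U^k\to U$ in $L^2_{loc}$, $U^k_s\rightharpoonup U_s$ weakly in $L^2_{loc}$, and $\varepsilon_k\to\varepsilon_\infty\in[0,\infty)$. The limit $U$ has zero mean on $Q_1$.

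By \eqref{exceptional}, for all $K$ and $R$,
\begin{equation}\label{UI}
\int_{Q_R\cap\{|\varepsilon_kB^k|\ge T\}}\big(1+|B^k|^2\big)e^{K|\varepsilon_kB^k|}\to0 .
\end{equation}
In particular, the limit of $B^k$ is bounded if $\varepsilon_\infty>0$.

{\it Step 4. The limits vanish.} Consider first $U^k=B^k$, and let $y_k=1/(2C_0\varepsilon_k)$. Define the convex function $\Theta_k$ by $\Theta_k(y)=0$ for $y\le0$ and
\[
\Theta_k'(y)=y\quad\text{for }0\le y\le y_k,\qquad\Theta_k'(y)=y_ke^{(y-y_k)/y_k}\quad\text{for }y\ge y_k .
\]
For $y>0$ one has $\Theta_k''\ge\max\{1,\,2C_0\varepsilon_k\Theta_k'\}$.

Fix $l\in\R$ and $\eta\in C_c^\infty(\R^2)$. Let $d^k$ be the function $\rho^2\varepsilon_k^{-2}|\nabla B|^2$ in the rescaled variables, so that $|B^k_s|^2\lesssim d^k\lesssim n^k$. Test the second equation in \eqref{system} with $(\varepsilon_k\rho)^{-1}\Theta_k'(B^k-l)\eta^2$. Half of the diffusion term absorbs $C_0|\nabla B|^2$. By Young's inequality,
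\begin{equation}\label{cacc}
c\int\Theta_k''\,d^k\eta^2\le\int\Theta_k\,\partial_t(\eta^2)+C\int\frac{(\Theta_k')^2}{\Theta_k''}\big(\eta_s^2+\rho^{-2}\eta_t^2\big)+\mathrm{Err}_k .
\end{equation}
Here $\Theta_k$ and its derivatives are evaluated at $B^k-l$, the integrals are over $\{B^k>l\}$, and $c$, $C$ depend only on the bounds for $v$. The last term satisfies
\[
|\mathrm{Err}_k|\le C_\eta\int_{\operatorname{supp}\eta}\Big(\Theta_k''\sqrt{g^kn^k}+\Theta_k'\sqrt{g^k}+\Theta_k''g^k\Big).
\]
For fixed $l$,
\[
\Theta_k''\lesssim e^{2C_0|\varepsilon_kB^k|},\qquad\Theta_k+(\Theta_k')^2\lesssim\big(1+|B^k|^2\big)e^{4C_0|\varepsilon_kB^k|}.
\]
Hence $\mathrm{Err}_k\to0$ by \eqref{gzero}--\eqref{UI}. The strong convergence of $B^k$ and \eqref{UI} allow us to pass to the limit in the other two terms on the right of \eqref{cacc}. On the left we use $\Theta_k''\ge1$ and weak lower semicontinuity. The same argument applies to $-B^k$.

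It follows that $U$ satisfies \eqref{DGineq} for all $l$ and $\eta$ if $\varepsilon_\infty=0$. If $\varepsilon_\infty>0$, it does so whenever $(U-l)_\pm\le1/(2C_0\varepsilon_\infty)$ on the support of $\eta$. In the first case, Lemma \ref{DG}(a) and \eqref{growth} give $\osc_{Q_r}U\lesssim r^\alpha R^{-\alpha/2}$ for all large $R$. In the second case $U$ is bounded, and Lemma \ref{DG}(b) applies. In both cases $U$ is constant, hence zero.

Now return to \eqref{cacc} for $\pm B^k$, with $l=0$ and $\eta=1$ on $Q_1$. Its right hand side tends to zero. Therefore
\[
\int_{Q_\rho}|\nabla B|^2=o(I_k).
\]
The equation for $w$ has no quadratic term. The same argument with $\Theta(y)=y_+^2/2$ and Lemma \ref{DG}(a) gives $\int_{Q_\rho}|\nabla w|^2=o(I_k)$. By \eqref{ncomp} and \eqref{gzero}, $\int_{Q_1}n^k\to0$. This contradicts \eqref{normal}.

Hence $\int n<\infty$, and \eqref{Dirichlet} follows from \eqref{divcurl}.
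\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, the vorticity belongs to $L^2(\Omega)$. Lemma \ref{finite} then shows that $\Bu$ is constant.
\end{proof}

\end{document}
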